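\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\Om}{\Omega}
\newcommand{\Oss}{\Omega^{\star\star}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\nh}{\nabla_H}
\newcommand{\sul}{\Delta_H}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rigidity without symmetry]{Overdetermined problems in groups of Heisenberg type: rigidity without symmetry}
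\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35N25, 35H20, 31C15}

\begin{abstract}
Garofalo and Vassilev conjectured that the gauge balls of a group of Heisenberg type are characterised by two overdetermined problems for the horizontal $p$-Laplacian, one interior and one exterior. We prove both conjectures, in every such group and for every admissible $p\neq2$, for contractible domains with real-analytic boundary and solutions smooth up to the boundary. No symmetry is assumed: we show that it is forced at a single characteristic point. We also solve their problem on constant $P$-functions for all $1<p<Q$, with no hypothesis of symmetry or smoothness. The exponent $p=2$ is a true exception.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Serrin proved in 1971 that a smooth bounded domain of $\R^n$ whose torsion function has constant normal derivative is a ball \cite{Se}. His method of moving planes and the $P$-function method of Weinberger \cite{We} later gave the same conclusion for the $p$-Laplacian \cite{GL}, and for the capacitary potential of an exterior domain \cite{Re}, \cite{GS}, \cite{Po}. Neither method carries over directly to sub-Riemannian geometry, where reflections do not preserve the equation and the Bochner formula has a term without a sign. For this reason the known analogues of Serrin's theorem assume from the outset that the domain has rotational symmetries. In this paper we prove such analogues in all groups of Heisenberg type with no assumption of this kind.

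Let $\bG$ be a group of Heisenberg type \cite{Ka}. Its Lie algebra is an orthogonal sum $\mathfrak h\oplus\mathfrak v$, where $\mathfrak v=[\mathfrak h,\mathfrak h]\ne\{0\}$ is the center, and the skew-symmetric maps defined by $\sa J(\sigma)z,z'\da=\sa[z,z'],\sigma\da$ satisfy
\[
J(\sigma)^2=-|\sigma|^2I_{\mathfrak h},\qquad \sigma\in\mathfrak v.
\]
We use logarithmic coordinates $x=(z,\sigma)$, and let $m=\dim\mathfrak h\ge2$, $k=\dim\mathfrak v$, $Q=m+2k$. The center of $\bG$ is $\cC=\{z=0\}$, and the dilations are $\delta_\ve(z,\sigma)=(\ve z,\ve^2\sigma)$. An orthonormal basis of $\mathfrak h$ gives left-invariant vector fields $X_1,\dots,X_m$, and with them the horizontal gradient $\nh f=(X_1f,\dots,X_mf)$ and the operators
\[
\Delta_{H,p}f=\sum_{i=1}^mX_i(|\nh f|^{p-2}X_if),\qquad \sul=\Delta_{H,2}.
\]
By \cite{Fo}, \cite{Ka} and \cite{CDGcap}, the fundamental solution of each $\Delta_{H,p}$ is a function of the Kor\'anyi--Kaplan gauge
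\[
N(z,\sigma)=(|z|^4+16|\sigma|^2)^{1/4}.
\]
We write $B_R(0,\sigma_0)=\{N(z,\sigma-\sigma_0)<R\}$ for the gauge balls centred on $\cC$, and $B_R=B_R(0,0)$.

Given a bounded open set $\Om\subset\bG$, Garofalo and Vassilev \cite{GV} consider the interior problem
\begin{equation}\label{int}
\Delta_{H,p}f=-|z|^p\ \text{ in }\Om,\qquad f=0\ \text{ on }\p\Om,
\end{equation}
and, for $1<p<Q$, the capacitary problem
\begin{equation}\label{ext}
\Delta_{H,p}f=0\ \text{ in }\bG\setminus\overline\Om,\qquad f=1\ \text{ on }\p\Om,\qquad f\to0\ \text{ at infinity}.
\end{equation}
To each of them they add, for a constant $c>0$, the condition
\begin{equation}\label{od}
|\nh f|=c|z|\qquad\text{on }\p\Om.
\end{equation}
When $\Om=B_R$ the solutions are, respectively,
\begin{equation}\label{models}
f=\frac{p-1}{2p(Q+p)^{\frac1{p-1}}}\Big(R^{\frac{2p}{p-1}}-N^{\frac{2p}{p-1}}\Big)
\qquad\text{and}\qquad
f=\Big(\frac RN\Big)^{\frac{Q-p}{p-1}}.
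\end{equation}
Both satisfy \eqref{od}, and this relation persists away from the boundary in the form of a constant $P$-function. The first function in \eqref{models} verifies
\begin{equation}\label{Pint}
|\nh f|^p+\frac{2p}{(p-1)(Q+p)}f|z|^p=c^p|z|^p\qquad\text{in }\Om,
\end{equation}
and the second one
\begin{equation}\label{Pext}
|\nh f|=c|z|\,f^{\frac{Q+p-2}{Q-p}}\qquad\text{in }\bG\setminus\overline\Om.
\end{equation}
The following questions are posed in \cite{GV}.

\medskip

\noindent\textbf{Problem 1:} \emph{Do \eqref{int} and \eqref{od} force $\Om$ to be a gauge ball $B_R(0,\sigma_0)$?}

\noindent\textbf{Problem 2:} \emph{Do \eqref{int} and \eqref{od} imply \eqref{Pint}?}

\noindent\textbf{Problem 3:} \emph{Do \eqref{ext} and \eqref{od} force $\Om$ to be a gauge ball?}

\noindent\textbf{Problem 4:} \emph{Do \eqref{ext} and \eqref{Pext} force $\Om$ to be a gauge ball?}

\medskip

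A set or a function has \emph{partial symmetry} if it is invariant under $(z,\sigma)\mapsto(Sz,\sigma)$ for every $S\in O(\mathfrak h)$. The group has \emph{Property (H)} if the orthogonal maps which commute with every $J(\sigma)$ act transitively on the unit sphere of $\mathfrak h$; this singles out the Heisenberg groups and their complex and quaternionic versions. The following is \cite[Theorems 1.7 and 1.10]{GV}.

\medskip

\noindent\textbf{Theorem A.} \emph{If $\bG$ has Property (H) and the connected set $\Om$ has partial symmetry, then Problems 1 and 3 have an affirmative answer.}

\medskip

Its proof is a reduction to the Euclidean theorems in dimension $\frac{Q+p}2$, a number which is an integer only when $p$ is even. For $p=2$, Martino and Tralli \cite{MT} treated a family of problems containing Problem 1, for domains with partial symmetry in the Heisenberg group $\mathbb H^n$ and with toric symmetry in $\mathbb H^2$. The recent work \cite{DGGSV}, on a Bernoulli problem with the condition \eqref{od}, assumes Property (H), partial symmetry and $p$ even. We do not use these results. Our main theorems are the following.

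\begin{theorem}\label{T:int}
Let $\bG$ be any group of Heisenberg type, and $1<p<\infty$, $p\ne2$. Let $\Om\subset\bG$ be a bounded open set whose boundary is a connected real-analytic hypersurface. Assume that $\Om$ is contractible, or that its Euler characteristic is not zero, or merely that $\overline\Om\cap\cC\ne\varnothing$. Suppose that the solution $f$ of \eqref{int} is $C^\infty$ up to the boundary near $\p\Om$, and satisfies \eqref{od}. Then $\Om=B_R(0,\sigma_0)$ for some $R>0$ and $\sigma_0\in\mathfrak v$, and $f$ is a translate of the first function in \eqref{models}. In particular, \eqref{Pint} holds.
\end{theorem}

\begin{theorem}\label{T:ext}
Let $\bG$ and $\Om$ be as in Theorem \ref{T:int}, and $1<p<Q$, $p\neq2$. Suppose that the solution $f$ of \eqref{ext} is $C^\infty$ up to the boundary near $\p\Om$, and satisfies \eqref{od}. Then $\Om=B_R(0,\sigma_0)$, and $f$ is a translate of the second function in \eqref{models}.
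\end{theorem}

These results answer Problems 1, 2 and 3 for $p\ne2$ in the analytic category. The symmetry which had to be assumed in earlier work comes from the following local statement, which has no counterpart in $\R^n$.

\begin{theorem}\label{T:local}
Let $1<p<\infty$, $p\neq2$, $c>0$ and $\kappa\in\R$. Let $D\subset\bG$ be an open set with $C^\infty$ boundary near a point $x_0=(0,\sigma_0)\in\p D$. Suppose that $u$ is $C^\infty$ near $x_0$, and that near this point
\begin{equation}\label{u}
u\ge0,\ \ \Delta_{H,p}u=-\kappa|z|^p\ \text{ in }D,\qquad u=0,\ \ |\nh u|=c|z|\ \text{ on }\p D.
\end{equation}
Then the Taylor series of $u$ at $x_0$ is a power series in $|z|^2$ and $\sigma-\sigma_0$.
\end{theorem}

The group $O(\mathfrak h)$ does not preserve $\Delta_{H,p}$, so this symmetry is not inherited from the equation. The proof rests on a Liouville theorem for polynomial solutions of the linearised problem. That smoothness at a degenerate point is very restrictive when $p\ne2$ was observed by Lewis \cite{Le} for the Euclidean $p$-Laplacian. To pass from partial symmetry to the gauge ball we use the reduction of \cite{GV}, together with two further ideas. An averaging inequality replaces Property (H), and a splitting of the radial variable makes the method of moving planes available in fractional dimension.

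The regularity assumptions in Theorems \ref{T:int} and \ref{T:ext} are a real restriction. In $\R^n$ a smooth boundary which supports a solution is automatically analytic \cite{KN}. At a characteristic point, however, even the solutions of the linear Dirichlet problem can fail to be smooth \cite{Je}; smoothness up to the boundary is also assumed in \cite{MT}. For a boundary which is only $C^\infty$ we obtain symmetry to infinite order at $\cC$, and no more. We do not settle Problems 1--3 for general weak solutions, nor for domains which avoid $\cC$.

For Problem 4 no regularity is needed, and we give a complete answer. Let $\mathscr A$ be the set of symmetric maps $A$ of $\mathfrak h$ which commute with every $J(\sigma)$, have trace zero, and satisfy $A^2=\tau^2I$ for some $\tau\ge0$. For $A\in\mathscr A$ we let
\[
\Phi_A(z,\sigma)=|z|^4-2\sa Az,z\da+\tau^2+16|\sigma|^2 .
\]

\begin{theorem}\label{T:P}
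Let $\bG$ be any group of Heisenberg type, and $1<p<Q$. Let $\Om$ be a bounded open set such that $D=\bG\setminus\overline\Om$ is connected. Suppose that $f\in C(\overline D)$ is a weak solution of \eqref{ext} satisfying \eqref{Pext} almost everywhere, and let $R^2=\frac{Q-p}{(p-1)c}$.
\begin{itemize}
\item[(i)] If $p\ne2$, then $\overline\Om$ is the closure of a gauge ball $B_R(0,\sigma_0)$.
\item[(ii)] If $p=2$, then $\overline\Om=\{\Phi_A(z,\sigma-\sigma_0)\le R^4\}$ for some $A\in\mathscr A$ and $\sigma_0\in\mathfrak v$. All these sets occur.
\end{itemize}
\end{theorem}

Thus Problem 4 has a negative answer exactly when $p=2$ and $\mathfrak h$ is the orthogonal sum of two $J$-invariant subspaces of equal dimension, as happens in $\mathbb H^2$. In that case the sets in (ii) also show that $p=2$ must be excluded from Theorems \ref{T:int} and \ref{T:ext}, see Remark \ref{R:two}.

Theorem \ref{T:local} is proved in Section \ref{S:local}, Theorems \ref{T:int} and \ref{T:ext} in Section \ref{S:planes}, and Theorem \ref{T:P} in Section \ref{S:P}. The appendix contains the boundary point lemmas needed in Section \ref{S:planes}.

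\section{Some preparatory results}\label{S:prelim}

Let $e_1,\dots,e_m$ and $\ve_1,\dots,\ve_k$ be orthonormal bases of $\mathfrak h$ and $\mathfrak v$. We write $r=|z|$ and $\Theta_\ell=\sa J(\ve_\ell)z,\nabla_z\da$. In logarithmic coordinates,
\begin{gather}
\nh f=\nabla_zf+\tfrac12J(\nabla_\sigma f)z,\qquad [X_i,X_j]f=\sa J(\nabla_\sigma f)e_i,e_j\da,\label{grad}\\
\sul=\Delta_z+\frac{r^2}4\Delta_\sigma+\sum_{\ell=1}^k\p_{\sigma_\ell}\Theta_\ell.\label{sul}
\end{gather}
We denote by $\overline f(z,\sigma)$ the mean of $f(\cdot,\sigma)$ over the sphere of radius $|z|$. Since $\Theta_\ell$ generates a group of rotations of $\mathfrak h$,
\begin{equation}\label{theta}
\Theta_\ell\overline f=\overline{\Theta_\ell f}=0.
\end{equation}
A function with partial symmetry will be written $f=g(\xi,\sigma)$, with $\xi=r^2/4$. If $\tilde f=\tilde g(\xi,\sigma)$ is another one, we have from \cite[Section 2]{GV}
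\begin{equation}\label{red}
\sa\nh f,\nh\tilde f\da=\xi\,\sa\nabla g,\nabla\tilde g\da,\qquad
\Delta_{H,p}f=\xi^{\frac p2-a}\dive\big(\xi^a|\nabla g|^{p-2}\nabla g\big),
\end{equation}
where $a=\frac{m+p}2-1>\frac12$. We will use the continuity of weak solutions and the Harnack inequality \cite{CDG}, and the comparison principle \cite[Lemma 2.6]{D}.

To treat the two problems together, we let $(D,u,\kappa)=(\Om,f,1)$ in the case of \eqref{int}, and $(D,u,\kappa)=(\bG\setminus\overline\Om,1-f,0)$ in the case of \eqref{ext}. When \eqref{od} holds, $u$ then satisfies \eqref{u}.

\begin{lemma}\label{L:euler}
Suppose that $\p\Om$ is smooth, and that $u$ is smooth up to $\p\Om$ and satisfies \eqref{u}. If $\p\Om\cap\cC=\varnothing$, then the Euler characteristic of $\Om$ is zero.
\end{lemma}

\begin{proof}
Since $|\nh u|=c|z|>0$ on $\p\Om$, one of the vector fields $\pm\sum_iX_iu\,X_i$ points strictly out of $\Om$. Extend it to a horizontal field on $\overline\Om$, and add $\psi\,\p_{\sigma_1}$, where $\psi>0$ in $\Om$ and $\psi=0$ on $\p\Om$. The resulting field points outward and has no zeros, so the Poincar\'e--Hopf theorem applies.
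\end{proof}

\begin{lemma}\label{L:nondeg}
In the setting of Theorem \ref{T:local}, with any $1<p<\infty$, one has $\nabla_zu(x_0)=0$ and $\nabla_\sigma u(x_0)\ne0$.
\end{lemma}

\begin{proof}
First, $\nabla_zu(x_0)=\nh u(x_0)=0$. On $\p D$ the length of the Euclidean gradient of $u$ equals the inner normal derivative, which is a smooth nonnegative function. If this function vanished at $x_0$, it would be $O(|x-x_0|^2)$, and so would be $c|z|=|\nh u|$ on $\p D$. This is impossible, because $m\ge2$ and so the tangent hyperplane at $x_0$ contains a nonzero vector of $\mathfrak h$.
\end{proof}

The next lemma is our substitute for Property (H).

\begin{lemma}\label{L:avg}
If $\Om$ has smooth boundary and partial symmetry, then the solutions of \eqref{int} and \eqref{ext} have partial symmetry.
\end{lemma}

\begin{proof}
Let $\vf$ be smooth. The vectors $z/r$, $J(\ve_1)z/r,\dots,J(\ve_k)z/r$ are orthonormal, and by \eqref{grad} the components of $\nh\vf$ along them are $\p_r\vf$ and $r^{-1}\Theta_\ell\vf+\frac r2\p_{\sigma_\ell}\vf$. By \eqref{theta} the spherical means of these components are $\p_r\overline\vf$ and $\frac r2\p_{\sigma_\ell}\overline\vf$. They form a vector of length $|\nh\overline\vf|$. Jensen's inequality thus gives
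\[
|\nh\overline\vf|^p\le\overline{|\nh\vf|^p}.
\]
By density, on an open set with partial symmetry the map $\vf\mapsto\overline\vf$ does not increase the $p$-energy, and it preserves boundary values which have partial symmetry.

The solution of \eqref{int} is the unique minimiser of $\int_\Om(\frac1p|\nh f|^p-|z|^pf)\,dx$ with zero boundary values. Hence $\overline f=f$. In the same way, for large $R$ the $p$-harmonic function $f_R$ in $B_R\setminus\overline\Om$ with boundary values $1$ on $\p\Om$ and $0$ on $\p B_R$ has partial symmetry. If $f$ solves \eqref{ext}, the comparison principle gives $f-\max_{\p B_R}f\le f_R\le f$, and we let $R\to\infty$.
\end{proof}

\section{Symmetry at a characteristic point}\label{S:local}

In this section we prove Theorem \ref{T:local}. We write $\sigma=(t,\sigma')$, where $t=\sigma_1$, and let $J=J(\ve_1)$, $\Theta=\Theta_1$. We need the operators
\[
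Y=\sa Jz,\nh\da=\Theta+\frac{r^2}2\p_t,\qquad
\mathscr L=r^2\sul+(p-2)\big(r\p_r+Y^2\big).
\]
Observe that $\nh t=\frac12Jz$, that $Yr=0$, and that $Y$ has zero divergence. Therefore, for $z\ne0$ and $c>0$,
\begin{align}\label{lin}
\frac{d}{ds}\Big|_{s=0}\Delta_{H,p}(2ct+sh)
&=c^{p-2}\dive_H\Big(r^{p-2}\nh h+(p-2)r^{p-4}(Yh)Jz\Big)\\
&=c^{p-2}r^{p-4}\mathscr Lh.\notag
\end{align}
By \eqref{sul} and \eqref{theta}, both $\mathscr L$ and $Y$ commute with $h\mapsto\overline h$.

\begin{lemma}\label{L:liouville}
Let $1<p<\infty$, $p\ne2$, and let $h$ be a polynomial which is homogeneous with respect to $\delta_\ve$. If
\[
\overline h=0,\qquad \mathscr Lh=0,\qquad Yh=0\ \text{ on }\{t=0\},
\]
then $h=0$.
\end{lemma}

\begin{proof}
Suppose $h\neq0$. The hypotheses are preserved by differentiation in $\sigma'$. After replacing $h$ with a nonzero derivative in $\sigma'$ of maximal order, we may assume that $h=h(z,t)$. Let $d$ be its degree. On such functions $r^2\sul=r^2\Delta_z+Y^2-\Theta^2$, and therefore
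\[
\mathscr L=r\p_r(r\p_r+m+p-4)+\Delta_S-\Theta^2+(p-1)Y^2,
\]
where $\Delta_S$ is the Laplacian of the unit sphere of $\mathfrak h$.

We expand $h$ in a basis of complex spherical harmonics made of eigenfunctions of $\Theta$. Each component satisfies the hypotheses. Take a nonzero one, corresponding to a harmonic $\omega$ with
\[
\Delta_S\omega=-j(j+m-2)\omega,\qquad\Theta\omega=i\ell\omega,\qquad \ell\in\R.
\]
Since $\overline h=0$ we have $j\ge1$. By complex conjugation we may assume $\ell\ge0$. Up to a constant factor, this component is
\[
\omega(z/r)\sum_{\nu=0}^n\frac{i^\nu b_\nu}{\nu!}\,r^{d-2\nu}(2t)^\nu,\qquad b_n=1,
\]
and we set $b_\nu=0$ for $\nu>n$. Because $h$ is a polynomial, the exponent $\gamma=d-2n$ belongs to $\{j,j+2,j+4,\dots\}$.

The operator $Y$ replaces $b_\nu$ with $i(\ell b_\nu+b_{\nu+1})$. Hence, with
\[
q(s)=s(s+m+p-4)-j(j+m-2)-(p-2)\ell^2,
\]
the equation and the boundary condition become
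\begin{gather}
q(d-2\nu)\,b_\nu=(p-1)(2\ell b_{\nu+1}+b_{\nu+2}),\qquad0\le\nu\le n,\label{rec}\\
\ell b_0+b_1=0.\label{bc}
\end{gather}
Taking $\nu=n$ in \eqref{rec} gives $q(\gamma)=0$. Since $m+p>3$, the function $q$ is strictly increasing on $[1,\infty)$, and so $q(d-2\nu)>0$ for $\nu<n$.

If $\ell>0$, a downward induction in \eqref{rec} shows that $b_n,\dots,b_0$ are all positive. This contradicts \eqref{bc}. If $\ell=0$, then $q(j)=(p-2)j\ne0$, while for $s\ge j+2$
\[
q(s)\ge(j+2)(j+m+p-2)-j(j+m-2)>0.
\]
This contradicts $q(\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
Translations along $\cC$ preserve \eqref{u}, so we may take $x_0=0$. By Lemma \ref{L:nondeg} we can choose the basis of $\mathfrak v$ so that $\nabla_\sigma u(0)=\la\ve_1$ with $\la>0$. Then $D=\{u>0\}$ near $0$. Write the Taylor series of $u$ as $\sum_{d\ge2}u_d$, where $u_d$ is homogeneous of degree $d$ with respect to $\delta_\ve$. The first term is
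\[
u_2=\la t+\tfrac12\sa Sz,z\da,
\]
with $S$ symmetric. The functions $u^\ve=\ve^{-2}u\circ\delta_\ve$ converge to $u_2$, with all derivatives, on compact sets. On any such set, for small $\ve$,
\begin{equation}\label{scaled}
\Delta_{H,p}u^\ve=-\kappa\ve^2r^p\ \text{ where }u^\ve>0,\qquad|\nh u^\ve|=cr\ \text{ where }u^\ve=0.
\end{equation}

\emph{Step 1: the term of degree two.} We have $\nh u_2=Wz$, where $W=S+\frac\la2J$. For each $(z,\sigma')$, the function $t\mapsto u^\ve(z,t,\sigma')$ has a simple zero $t_\ve$ which converges to the zero of $u_2$. The second relation in \eqref{scaled} then gives $|Wz|=c|z|$ for all $z$, so $W$ is invertible. We can now pass to the limit in the first relation, at points where $u_2>0$ and $z\ne0$, obtaining
\[
|Wz|^2\tr S+(p-2)\sa SWz,Wz\da=0 .
\]
Thus $(\tr S)I+(p-2)S=0$. Taking the trace gives $(m+p-2)\tr S=0$, and since $p\ne2$ we conclude that $S=0$. It follows that $\la=2c$ and $u_2=2ct$.

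\emph{Step 2: the higher terms.} Let $d\ge3$, and assume that $u_2,\dots,u_{d-1}$ have partial symmetry. Then so does $F^\ve=\sum_{i<d}\ve^{i-2}u_i$, and
\[
u^\ve=F^\ve+\ve^{d-2}u_d+O(\ve^{d-1})\qquad\text{in }C^2_{loc}.
\]
At a point with $t>0$ and $z\ne0$, \eqref{lin} and \eqref{scaled} give
\[
-\kappa\ve^2r^p=\Delta_{H,p}F^\ve+\ve^{d-2}c^{p-2}r^{p-4}\mathscr Lu_d+O(\ve^{d-1}).
\]
By \eqref{red}, $\Delta_{H,p}F^\ve$ has partial symmetry. We write this identity at two points with the same $|z|$ and $\sigma$, subtract, divide by $\ve^{d-2}$ and let $\ve\to0$. We find that $\mathscr Lu_d$ has partial symmetry in $\{t>0\}$, and hence everywhere, since it is a polynomial.

Next, fix $(z,\sigma')$, and let $\tilde t_\ve$ be the zero of $F^\ve(z,\cdot,\sigma')$ near $t=0$. It depends only on $|z|$ and $\sigma'$, and we have $\tilde t_\ve=O(\ve)$ and $t_\ve-\tilde t_\ve=O(\ve^{d-2})$. Since $|\nh u_2|^2=c^2r^2$ does not depend on $t$, we also have $\p_t|\nh F^\ve|^2=O(\ve)$. The boundary condition in \eqref{scaled} therefore gives
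\[
c^2r^2=|\nh F^\ve|^2(z,\tilde t_\ve,\sigma')+2c\,\ve^{d-2}\,Yu_d(z,0,\sigma')+O(\ve^{d-1}).
\]
The first term on the right depends only on $|z|$ and $\sigma'$. As before, we infer that $Yu_d$ has partial symmetry on $\{t=0\}$.

Since $\mathscr L$ and $Y$ commute with spherical means, $h=u_d-\overline{u_d}$ satisfies the hypotheses of Lemma \ref{L:liouville}. Hence $u_d=\overline{u_d}$, and the theorem follows by induction.
\end{proof}

\section{Moving planes in fractional dimension}\label{S:planes}

We now deal with partially symmetric domains. The next result holds in every group of Heisenberg type and for every real exponent, including $p=2$.

\begin{proposition}\label{P:planes}
Let $\Om$ be a bounded open set with partial symmetry, whose boundary is a connected $C^\infty$ hypersurface. Suppose that the solution of \eqref{int}, or of \eqref{ext}, is $C^\infty$ up to the boundary near $\p\Om$ and satisfies \eqref{od}. Then $\Om=B_R(0,\sigma_0)$ for some $R$ and $\sigma_0$.
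\end{proposition}

\begin{proof}
By Lemma \ref{L:avg} we have $u=g(\xi,\sigma)$. In view of \eqref{red}, $\xi$ behaves as the radial variable of a space of dimension $a+1$. We split off one true coordinate from this space, and then reflect as in \cite{Se} and \cite{Re}.

\emph{Step 1: the lifted problem.} Consider in $\R^{k+2}$ the variables
\[
\zeta=(\eta,y),\qquad y=(y_0,\sigma)\in\R^{k+1},\qquad\xi=\sqrt{\eta^2+y_0^2}.
\]
Let $\Oss$ and $D^{\star\star}$ be the sets of those $\zeta$ for which $(\xi,\sigma)$ corresponds to a point of $\Om$ and of $D$, respectively. The boundary of $\Oss$ is connected, since $\p\Om$ is. We set
\[
G(\zeta)=g(\xi,\sigma),\qquad b=a-1>-\tfrac12 .
\]
In polar coordinates $(\xi,\theta)$ of the plane $(y_0,\eta)$ we have $|\eta|^bd\zeta=|\sin\theta|^b\xi^a\,d\theta\,d\xi\,d\sigma$. Let $\vf$ be Lipschitz with compact support in $D^{\star\star}$. For fixed $\theta$ it defines a test function with partial symmetry in $D$. We insert it in the equation for $u$, use \eqref{red}, and integrate in $\theta$, obtaining
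\begin{equation}\label{weak}
\int|\eta|^b|\nabla G|^{p-2}\sa\nabla G,\nabla\vf\da\,d\zeta=2^p\kappa\int|\eta|^b\vf\,d\zeta .
\end{equation}
The function $G$ is continuous and nonnegative. By mollifying and averaging $u$, we see that $G$ is locally a limit of Lipschitz functions, both uniformly and in the weighted energy norm. What we have gained is that \eqref{weak} is invariant under all rigid motions of the variable $y$.

We claim that $\p\Oss$ is of class $C^2$, and that near it $G$ is $C^2$ up to the boundary. This is clear where $\xi>0$. Near a boundary point with $\xi=0$, the function $g$ is smooth up to $\xi=0$ by Whitney's theorem on even functions \cite{Wh}, and $\nabla_\sigma g\ne0$ by Lemma \ref{L:nondeg}. Thus, in suitable coordinates $\sigma=(t,\sigma')$, the set $D$ is given by $t>\phi(\xi,\sigma')$ with $\phi$ smooth. The equation for $g$ shows that $g_\xi/\xi$ is bounded in $D$. Hence $g_\xi=0$ where $\xi=0$ and $t\ge\phi$, and then $\phi_\xi(0,\sigma')=0$. Now a smooth function of $\xi\ge0$ and of some parameters, whose $\xi$-derivative vanishes at $\xi=0$, is a $C^2$ function of $(\eta,y_0)$ and of the parameters. Applying this to $\phi$, and to $g(\xi,\phi+t',\sigma')$ for $t'\ge0$, proves the claim.

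On $\p\Oss$ we have $G=0$ and $\nabla G=2c\nu$, where $\nu$ is the inner unit normal of $D^{\star\star}$. Near $\p\Oss$, and for $\eta\ne0$, \eqref{weak} reads
\begin{equation}\label{nondiv}
\tr\big(M(\nabla G)D^2G\big)+\frac b\eta G_\eta=-2^p\kappa|\nabla G|^{2-p},\qquad M(q)=I+(p-2)\frac{q\otimes q}{|q|^2}.
\end{equation}

\emph{Step 2: the critical position.} Fix a direction in the space of the variable $y$, and move a hyperplane orthogonal to it across $\Oss$, reflecting the cap which is cut off. As in \cite{Se}, we reach a hyperplane $\Pi$ for which the reflected cap is contained in $\Oss$, and one of two things happens. Either the reflected cap is internally tangent to $\p\Oss$ at a point outside $\Pi$, or $\Pi$ is orthogonal to $\p\Oss$ at some point.

Let $D'$ and $G'$ be the mirror images of $D^{\star\star}$ and $G$. Let $x_1$ be the signed distance from $\Pi$, positive on the side of the reflected cap, and let $\mathbf n=\nabla x_1$. We define
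\[
E=D^{\star\star}\cap D'\cap\{x_1>0\}.
\]
In the interior problem $E=D'\cap\{x_1>0\}$, and we set $w=G-G'$. In the exterior problem $E=D^{\star\star}\cap\{x_1>0\}$, and we set $w=G'-G$. In both cases $w\ge0$ on $\p E$, and in the second one $w\to0$ at infinity. For $\ve>0$ the function $\min\{w+\ve,0\}$ thus has compact support in $E$. We use it in \eqref{weak}, both for $G$ and for $G'$. The strict monotonicity of $q\mapsto|q|^{p-2}q$ shows that it vanishes. Hence $w\ge0$ in $E$.

\emph{Step 3: $\Pi$ is a hyperplane of symmetry.} Let $\Sigma$ be the set of points of $\p D^{\star\star}\cap\p D'$ at which the two inner normals agree. It is closed, symmetric with respect to $\Pi$, and nonempty by Step 2. Since $\p D^{\star\star}$ is connected, it suffices to prove that $\Sigma$ is relatively open in it.

Let $\zeta_0\in\Sigma$, with $x_1(\zeta_0)\ge0$. Then $w(\zeta_0)=0$ and $\nabla w(\zeta_0)=0$. Choose a small neighbourhood $O$ of $\zeta_0$ such that $E\cap O$ is connected. Subtracting the equations \eqref{nondiv} for $G$ and $G'$, we find in $E\cap O$, for $\eta\ne0$,
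\[
\tr(\mathcal AD^2w)+\sa\mathcal B,\nabla w\da+\frac b\eta w_\eta=0,\qquad
\mathcal A=\tfrac12\big(M(\nabla G)+M(\nabla G')\big),
\]
with $\mathcal B$ bounded. The matrix $\mathcal A$ is Lipschitz and uniformly positive. The functions $G$ and $G'$ are even in $\eta$, so $\mathcal A$ fixes the vector $\p_\eta$ on $\{\eta=0\}$. On $\Pi$ the vectors $\nabla G$ and $\nabla G'$ are mirror images, so $\mathbf n$ is an eigenvector of $\mathcal A$ there. We are thus in the setting of Lemma \ref{L:hopf} in the appendix. By its part (i), either $w\equiv0$ or $w>0$ in $E\cap O$.

Suppose that $w>0$. Take a small ball $K\subset D^{\star\star}\cap D'$ tangent to the boundary at $\zeta_0$; when $\zeta_0\in\Pi$, such a ball exists because $\nu$ is then orthogonal to $\mathbf n$, so that the ball is symmetric. If $\zeta_0\in\{\eta=0\}$, then $K$ is centred on $\{\eta=0\}$. Otherwise we can take $\overline K$ disjoint from this set.

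If $x_1(\zeta_0)>0$, part (ii) of Lemma \ref{L:hopf} contradicts $\nabla w(\zeta_0)=0$. If $\zeta_0\in\Pi$, part (iii) gives
\[
w(\zeta_0+s(\nu+\mathbf n))\ge\ve s^2
\]
for some $\ve>0$ and all small $s>0$. On the other hand, $\mathbf n$ is tangent to $\p D^{\star\star}$ at $\zeta_0$, and $|\nabla G|$ is constant on this hypersurface. Hence $D^2G(\zeta_0)(\nu,\mathbf n)=0$, and
\[
D^2w(\zeta_0)(\nu+\mathbf n,\nu+\mathbf n)=\pm4D^2G(\zeta_0)(\nu,\mathbf n)=0,
\]
which is again a contradiction.

Therefore $w\equiv0$ in $E\cap O$. Near $\zeta_0$ the functions $G$ and $G'$ are positive in $D^{\star\star}$ and $D'$, and vanish on their boundaries. It follows that the two boundaries coincide near $\zeta_0$ in $\{x_1\ge0\}$. If $\zeta_0\in\Pi$, by reflection they also coincide on the other side. Thus $\Sigma$ is open, and $\Oss$ is symmetric with respect to $\Pi$.

\emph{Step 4: conclusion.} The set $\Oss$ is invariant under rotations of $(\eta,y_0)$, so its barycentre has the form $(0,0,\sigma_0)$. Every hyperplane of symmetry passes through this point. By Step 3, $\Oss$ is then invariant under all rotations of $y$ about $(0,\sigma_0)$. These two families of rotations together act transitively on the spheres centred at the barycentre. Since $\p\Oss$ is connected, we conclude that $\Oss=\{\xi^2+|\sigma-\sigma_0|^2<R^4/16\}$ for some $R>0$. This means that $\Om=B_R(0,\sigma_0)$.
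\end{proof}

\begin{proof}[Proof of Theorems \ref{T:int} and \ref{T:ext}]
There is a point $x_0\in\p\Om\cap\cC$. This follows from Lemma \ref{L:euler} when the Euler characteristic is not zero, and from the boundedness of $\Om$ when $\overline\Om$ meets $\cC$. By Lemma \ref{L:nondeg}, near $x_0$ the boundary is a graph $t=\phi(z,\sigma')$, with $\phi$ real-analytic. The Taylor series of $\phi$ is the unique formal solution of $u(z,\phi,\sigma')=0$ through $x_0$. By Theorem \ref{T:local} it is invariant under $O(\mathfrak h)$, and hence so is $\phi$.

Let $S\in O(\mathfrak h)$. Then $\p\Om$ and its image under $(z,\sigma)\mapsto(Sz,\sigma)$ are compact connected real-analytic hypersurfaces which coincide near $x_0$. They are therefore equal. Since $\Om$ is the bounded component of the complement of $\p\Om$, it has partial symmetry. Proposition \ref{P:planes} shows that $\Om$ is a gauge ball, and $f$ is identified by the comparison principle.
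\end{proof}

\section{Constant \texorpdfstring{$P$}{P}-functions}\label{S:P}

In this section we prove Theorem \ref{T:P}. Its first part is a consequence of a local result, in which we let $\beta=\frac{Q+p}2-1=a+k$.

\begin{proposition}\label{P:eik}
Let $1<p<\infty$, $p\ne2$, and let $O\subset\bG$ be open and connected. Suppose that $v$ is positive and continuous in $O$, and that in the weak sense
\begin{equation}\label{eik}
|\nh v|=2|z|,\qquad\dive_H\big(v^{-\beta}|z|^{p-2}\nh v\big)=0\qquad\text{in }O\setminus\cC.
\end{equation}
Then $v=N(z,\sigma-\sigma_0)^2$ for some $\sigma_0\in\mathfrak v$.
\end{proposition}

\begin{proof}
The function $v^{1-\beta}$ solves a linear equation with smooth coefficients in $O\setminus\cC$. By H\"ormander's theorem \cite{Ho}, $v$ is smooth there.

\emph{Step 1: the gradient lines in complex time.} Let $V=\sum_iX_iv\,X_i$, and let $(z(s),\sigma(s))$ be the integral curve of $V$ issuing from $x\in O\setminus\cC$. Then $\dot z=\nh v$ and $\dot\sigma=\frac12[z,\dot z]$. Since $V(\nabla_\sigma v)=\frac12\nabla_\sigma|\nh v|^2=0$, the vector $\la=\nabla_\sigma v$ is constant along the curve. By \eqref{grad},
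\[
V(X_jv)=\tfrac12X_j|\nh v|^2+\sum_iX_iv\,[X_i,X_j]v,\qquad\text{that is,}\qquad\ddot z=4z+J(\la)\dot z .
\]
This equation is linear. Hence the flow extends to an entire function of $s\in\mathbb C$, which depends smoothly on $x$. Its Jacobian determinant $\mathscr J(s)$ is then entire too. So are $\rho(s)=\sum_iz_i(s)^2$ and the value $v(s)$ of $v$ along the curve, since $\dot v=4\rho$.

From $|\dot z|^2=4\rho$ and the equation for $z$ we obtain
\begin{equation}\label{rho}
\ddot\rho=16\rho-2\sa\dot z,J(\la)z\da,\qquad\dddot\rho=\mu^2\dot\rho,\qquad\text{where }\mu^2=16-|\la|^2.
\end{equation}
In particular, the zeros of $\rho$ have order at most two. The second equation in \eqref{eik} says that the flow preserves the measure $v^{-\beta}|z|^{p-2}dx$. Therefore
\[
\frac{\dot{\mathscr J}}{\mathscr J}=\beta\,\frac{\dot v}v+\frac{2-p}2\,\frac{\dot\rho}\rho
\]
for small real $s$, and hence as meromorphic functions. The residues of the left-hand side are nonnegative integers. At a zero of $\rho$ which is not a zero of $v$, the residue of the right-hand side is $\frac{2-p}2$ or $2-p$, and neither is such an integer. Thus \emph{every complex zero of $\rho$ is a zero of $v$}.

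We claim that $\rho$ has no zeros. Suppose that $\rho(s_0)=0$.

If $\mu=0$, then $\rho$ is a polynomial of degree two, because it is nonconstant and nonnegative on $\R$. The cubic $v$ vanishes at all zeros of its derivative, so $s_0$ is a double zero of $\rho$, and is real. Then $z(s_0)=\dot z(s_0)=0$ and $z\equiv0$, which is false.

If $\mu\ne0$, then $\rho=\alpha_+e^{\mu s}+\alpha_-e^{-\mu s}+\alpha_0$. Since $\rho$, and hence $v$, also vanishes at $s_0+2\pi i/\mu$, integrating $\dot v=4\rho$ gives $\alpha_0=0$. Then $\alpha_+\neq0$, and $\rho$ vanishes at $s_0+\pi i/\mu$ too. But
\[
v(s_0)-v(s_0+\pi i/\mu)=\frac{16}\mu\alpha_+e^{\mu s_0}\ne0 .
\]
This proves the claim. It follows that either $\rho$ is constant, or $\rho(s)=\rho(0)e^{\mu s}$, where $\mu$ is one of the two square roots and is real and nonzero.

\emph{Step 2: local partial symmetry.} Suppose that $\p_rv(x)\ne0$. Then $\dot\rho(0)\ne0$, and we are in the second case. At $s=0$ we find from \eqref{rho} that
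\[
\sa\nabla_zv,z\da=\sa\dot z,z\da=\tfrac\mu2r^2,\qquad\sa\dot z,J(\la)z\da=\tfrac12|\la|^2r^2 .
\]
Consequently $|\nabla_zv|^2=|\dot z-\frac12J(\la)z|^2=\frac{\mu^2}4r^2$. Equality holds in the Cauchy--Schwarz inequality, so $\nabla_zv$ is parallel to $z$.

If instead $\p_rv=0$ near $x$, then the three terms on the left of
\[
|\nabla_zv|^2+\sa\nabla_zv,J(\la)z\da+\tfrac14r^2|\la|^2=4r^2
\]
are locally homogeneous in $z$, of degrees $-2$, $0$ and $2$. Hence $\nabla_zv=0$ near $x$. The points of these two kinds are dense, so $\nabla_zv$ is parallel to $z$ in all of $O\setminus\cC$. Locally we can thus write $v=4U(\xi,\sigma)$.

\emph{Step 3: conclusion.} We finish with the classical argument for isoparametric functions \cite{LC}. By \eqref{red} and \eqref{eik},
\[
|\nabla U|=1,\qquad\Delta U+a\frac{U_\xi}\xi=\frac{a+k}U .
\]
Differentiating the second equation along $\nabla U$, and using the first one, gives
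\[
|D^2U|^2+a\frac{U_\xi^2}{\xi^2}=\frac{a+k}{U^2}.
\]
The matrix $D^2U$ annihilates $\nabla U$. By the case of equality in the Cauchy--Schwarz inequality, its other $k$ eigenvalues and $U_\xi/\xi$ are all equal to $1/U$. Thus $D^2(U^2/2)=I$ and $UU_\xi=\xi$. Together with $|\nabla U|=1$, this gives $U^2=\xi^2+|\sigma-\sigma_0|^2$ locally. Since $m\ge2$ the set $O\setminus\cC$ is connected, so $\sigma_0$ is the same throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:P}]
By the comparison principle and the Harnack inequality, $0<f<1$ in $D$. The function $v=R^2f^{-\frac{2(p-1)}{Q-p}}$ satisfies \eqref{eik}. Moreover, $v>R^2$ in $D$ and $v=R^2$ on $\p D$.

(i) Proposition \ref{P:eik} gives $v=N(z,\sigma-\sigma_0)^2$. Then $D$ is open and closed in the connected set $\{N(z,\sigma-\sigma_0)>R\}$, and is equal to it.

(ii) When $p=2$, the system \eqref{eik} says that $\Phi=v^2$ satisfies
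\begin{equation}\label{Phi}
|\nh\Phi|^2=16r^2\Phi,\qquad\sul\Phi=4(Q+2)r^2 .
\end{equation}
The function $N^4$ is a solution of \eqref{Phi}, so $h=\Phi-N^4$ is harmonic in $D$.

Let $\Gamma=CN^{2-Q}$ be the fundamental solution of $-\sul$. Consider a function which is harmonic and $O(N^4)$ near infinity. By a cutoff and the Liouville theorem \cite[Section 5.8]{BLU}, near infinity it is the sum of a harmonic polynomial of degree at most four and of a potential $\int\Gamma(x'^{-1}\circ x)\psi(x')dx'$, with $\psi\in C_0^\infty$. At the point $\delta_{1/\ve}x$, with $N(x)=1$, the potential equals
\[
\ve^{Q-2}\int\Gamma\big((\delta_\ve x')^{-1}\circ x\big)\psi(x')\,dx',
\]
which is analytic in $\ve$ near $0$, uniformly in $x$. Thus the function is the sum of a series of homogeneous harmonic functions. The series converges with its derivatives near infinity, and its terms of nonnegative degree are polynomials.

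We apply this first to $f$, which tends to zero and is bounded below by a positive multiple of $\Gamma$ near infinity. We find that $\Phi/N^4$ has a finite limit. We then apply it to $h$, obtaining $h=\sum_{d\le4}h_d$, where $h_4$ is a multiple of $N^4$. Since $h_4$ is harmonic, it is zero.

Let $\Lambda=4\sa J(\sigma)z,\nabla_z\da$. From \eqref{grad} we have $\sa\nh N^4,\nh h_d\da=4(dr^2+\Lambda)h_d$. The terms of degree $d+2$ in the first equation of \eqref{Phi} therefore give
\begin{equation}\label{hd}
8\big((d-2)r^2+\Lambda\big)h_d=-\sum_{i+j=d+4}\sa\nh h_i,\nh h_j\da .
\end{equation}
The operator $\Lambda$ is skew-adjoint on each sphere $\{|z|=r\}\times\{\sigma\}$. So, if $d\ne2$ and the right-hand side vanishes, then $h_d=0$.

In this way we find $h_3=0$, then $\Lambda h_2=0$, and $h_1=0$. After a translation along $\cC$ we may assume that $h_2=-2\sa Az,z\da$, with $A$ symmetric. The conditions $\sul h_2=0$ and $\Lambda h_2=0$ say that $\tr A=0$ and that $A$ commutes with every $J(\sigma)$. For $d=0$, \eqref{hd} reads $h_0r^2=|Az|^2$, so $A\in\mathscr A$ and $h_0=\tau^2$. Finally, a downward induction in \eqref{hd} gives $h_d=0$ for all $d<0$.

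Thus $\Phi=\Phi_A$ near infinity. Harmonic functions in $\bG$ are real-analytic \cite{Me}, so $\Phi=\Phi_A$ in $D$. The set $\{\Phi_A>R^4\}$ is connected, because $\Phi_A$ increases with $|\sigma|$ and tends to infinity with $N$. As in (i), it is equal to $D$.

Conversely, let $A\in\mathscr A$. Then $\nh\Phi_A=4(r^2z-Az+4J(\sigma)z)$, and $J(\sigma)z$ is orthogonal to $z$ and to $Az$. It follows that $\Phi_A$ satisfies \eqref{Phi}. Hence $f=(R^4/\Phi_A)^{\frac{Q-2}4}$ satisfies \eqref{ext} and \eqref{Pext} with $\Om=\{\Phi_A<R^4\}$.
\end{proof}

\begin{remark}\label{R:two}
Let $A\in\mathscr A$ with $0<\tau<R^2$. The set $\Om=\{\Phi_A<R^4\}$ is starlike, has a connected real-analytic boundary, and is not a gauge ball. By \eqref{Phi}, the functions $\frac{R^4-\Phi_A}{4(Q+2)}$ and $(R^4/\Phi_A)^{\frac{Q-2}4}$ solve \eqref{int} and \eqref{ext} with $p=2$, and both satisfy \eqref{od}. Hence Theorems \ref{T:int} and \ref{T:ext} cannot be extended to $p=2$ in general.
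\end{remark}

\section{Appendix}\label{S:app}

We record here the strong maximum principle, Hopf's lemma and Serrin's corner lemma \cite[Lemma 2]{Se} in the presence of a Bessel term. The barriers for (ii) and (iii) are the classical ones.

Let $\zeta=(\eta,y)$ and $b>-1$, and consider
\[
\mathcal Mw=\tr(\mathcal AD^2w)+\sa\mathcal B,\nabla w\da+\frac b\eta w_\eta .
\]
We assume that $\mathcal B$ is bounded, and that $\mathcal A$ is symmetric, Lipschitz, uniformly positive, and fixes $\p_\eta$ on $\{\eta=0\}$. We call a ball \emph{admissible} if it is centred on $\{\eta=0\}$, or if its closure does not meet this set.

\begin{lemma}\label{L:hopf}
Let $w\ge0$ be a $C^2$ function which is even in $\eta$ near $\{\eta=0\}$, and satisfies $\mathcal Mw=0$ for $\eta\ne0$.
\begin{itemize}
\item[(i)] The set of interior zeros of $w$ is open.
\item[(ii)] If $w>0$ in an admissible ball $K$, then $w\ge\ve\operatorname{dist}(\cdot,\p K)$ in $K$ for some $\ve>0$.
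\item[(iii)] Let $\Pi=\{x_1=0\}$ be a hyperplane with unit normal $\mathbf n=\nabla x_1$ orthogonal to $\p_\eta$, and let $K$ be an admissible ball centred on $\Pi$. Suppose that $w>0$ in $K^+=K\cap\{x_1>0\}$, and that on $K\cap\Pi$ the function $w$ vanishes and $\mathbf n$ is an eigenvector of $\mathcal A$. If $w\in C^2(\overline{K^+})$, then $w\ge\ve x_1\operatorname{dist}(\cdot,\p K)$ in $K^+$ for some $\ve>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Where $\eta\ne0$ this is the strong maximum principle. Let $w(0,\bar y)=0$. In a small half-ball in $\{\eta>0\}$ centred at this point, either $w\equiv0$, and we are done by evenness, or $w>0$. In the second case fix $\theta$ with $\max\{1,1-b\}<\theta<2$, and let $\psi=\eta^\theta-|y-\bar y|^2$. Then
\[
\mathcal M\psi=\theta\eta^{\theta-2}\big(\theta-1+b+O(\eta)\big)+O(1)>0
\]
in $\{\psi>0,\ 0<\eta<\delta\}$, if $\delta$ is small. Comparison in this region gives $w(\eta,\bar y)\ge\ve\eta^\theta$. This contradicts $w(\eta,\bar y)=O(\eta^2)$.

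For (ii) and (iii), note that a $C^2$ function $\vf$, even in $\eta$, which satisfies $\mathcal M\vf\le-\delta<0$ for $\eta\neq0$ near an interior point, cannot have a local minimum there. Indeed, at a critical point on $\{\eta=0\}$ the limit of $\mathcal M\vf$ is $\tr((\mathcal A+b\,\p_\eta\otimes\p_\eta)D^2\vf)$, and the matrix which multiplies $D^2\vf$ is positive because $b>-1$.

(ii) Let $\zeta_1$ and $\varrho$ be the centre and the radius of $K$, and set
\[
\chi=e^{-\alpha|\zeta-\zeta_1|^2},\qquad\psi_2=\chi-e^{-\alpha\varrho^2}.
\]
Since $K$ is admissible, $|\eta^{-1}\p_\eta\chi|\le C\alpha\chi$. Hence, for large $\alpha$, we have $\mathcal M\psi_2\ge c_0\alpha^2\chi$ in the ring $\varrho/2<|\zeta-\zeta_1|<\varrho$, with $c_0>0$. Comparison in the ring gives $w\ge\ve\psi_2$.

(iii) By (ii), $\p w/\p x_1>0$ on $K\cap\Pi$. Therefore $w\ge\ve x_1$ in the part of $K^+$ where $|\zeta-\zeta_1|\le\varrho/2$. Fix $\alpha_1$ so large that $\psi_1=e^{\alpha_1x_1}-1$ satisfies $\mathcal M\psi_1\ge0$. The hypothesis on $\mathcal A$ gives $|\sa\mathcal A\mathbf n,\zeta-\zeta_1\da|\le Cx_1$ in $K^+$. In the half-ring we thus have
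\[
\mathcal M(\psi_1\psi_2)\ge\psi_1\mathcal M\psi_2+2\sa\mathcal A\nabla\psi_1,\nabla\psi_2\da\ge(c_0\alpha_1\alpha^2-C\alpha)\,x_1\chi>0
\]
for large $\alpha$. Comparison gives $w\ge\ve\psi_1\psi_2$ there, with a smaller $\ve$.
\end{proof}

\end{document}
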